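\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{The tail of the number of disjoint geodesics\\ in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $k$ disjoint geodesics cross a unit box of the directed landscape with probability $\exp(-\frac16k^2\log k+O(k^2))$. This follows from matching bounds that are uniform in $k$ and in the width of the box, up to width $k^{1/3}$.
\end{abstract}

\section{Introduction and statement of the main result}\label{s1}

Geodesics in last passage percolation, and in its scaling limit the directed landscape \cite{DOV}, tend to coalesce. The number of disjoint geodesics crossing a box measures how badly coalescence can fail. Bounds on this number underlie work on the Brownian regularity of height profiles \cite{Ham}, on the absence of bigeodesics \cite{BHS}, and on exceptional geodesics \cite{BGH,Bates}.

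For a fixed number $k$ of geodesics and a box of small width $\eps$, the exponent is known. Hammond \cite{Ham} proved the upper bound $\eps^{(k^2-1)/2+o(1)}$ in Brownian last passage percolation and conjectured that it is sharp. After the cases $k=2,3$ \cite{BGH,Bates,Dau}, Dauvergne and Syed \cite{DS} recently proved a lower bound of order $\eps^{(k^2-1)/2}$, with an unspecified constant depending on $k$. The opposite regime, a fixed box and many geodesics, has remained open, and we settle it here.

The directed landscape is a random continuous function $\mathcal L(x,s;y,t)$, defined for $s<t$. The length of a continuous path is the infimum, over partitions of its time interval, of the sum of the values of $\mathcal L$ between consecutive points. A geodesic is a path whose length equals the value of $\mathcal L$ between its endpoints. Let $M(\eps)$ be the largest number of geodesics from $[0,\eps]\times\{0\}$ to $[0,\eps]\times\{1\}$ that are pairwise disjoint at times in $(0,1)$.

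Our main result is that there are absolute constants $0<c<C<\infty$ such that
\begin{equation}\label{main}
\Big(\frac{c\,\eps}{k^{1/3}}\Big)^{\frac{k^2-1}{2}}
\le P[M(\eps)\ge k]\le
\Big(\frac{C\eps}{k^{1/3}}\Big)^{\frac{k^2-1}{2}}
\qquad\text{for all $k\ge2$ and $0<\eps\le k^{1/3}$.}
\end{equation}
The same bounds hold if the endpoints are also required to be distinct. In particular, for every fixed $\eps>0$,
\begin{equation}\label{tail}
P[M(\eps)\ge k]=\exp\big(-\tfrac16k^2\log k+O(k^2)\big)\qquad\text{as $k\to\infty$.}
\end{equation}
Disjoint time slabs are independent. So, by Borel--Cantelli, the largest number of disjoint geodesics crossing one of the boxes $[0,1]\times[j-1,j]$, $j\le n$, is almost surely asymptotic to $(12\log n/\log\log n)^{1/2}$.

The proof also identifies how the rare event occurs. Let $\Lambda_r$ be the maximal total length of $r$ disjoint paths from $(0,0)$ to $(0,1)$, and put $D_0=\Lambda_{\lfloor k/2\rfloor}+\Lambda_{\lceil k/2\rceil}-\Lambda_k$. This is a measure of the spread of the top $k$ points of an Airy point process, and it is typically of order $k^{5/3}$. For $k$ and $\eps$ as in (\ref{main}) and all $\kappa\ge1$, we show that
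\begin{equation}\label{cond}
P\Big[\,\frac{D_0}{k^{3/2}\eps^{1/2}}\notin[\kappa^{-1},\kappa]\ \Big|\ M(\eps)\ge k\Big]\le (C/\kappa)^{k^2-1}.
\end{equation}

Our method comes from the work of Munasinghe, Rajesh, Tribe and Zaboronski \cite{MRTZ} on coalescing Brownian motions. They used the Harish-Chandra--Itzykson--Zuber formula to bound the Karlin--McGregor determinant above and below by Vandermonde determinants, and combined this with a crude a priori estimate. Their two bounds carry the same explicit constant, so they remain accurate when the number of paths is large. We apply them to the top $k$ lines of the Airy line ensemble, where this constant produces the factor $k^{-1/3}$ in (\ref{main}).

Earlier estimates for large $k$ are upper bounds, obtained in prelimiting models. Hammond \cite{Ham} proved superpolynomial decay, and Basu, Hoffman and Sly \cite{BHS} proved the bound $\exp(-ck^{1/4})$. The best bound we know of is $\exp(-ck^2)$. It can be extracted from the estimates of Basu, Ganguly, Hammond and Hegde \cite{BGHH} on the total length of $k$ disjoint paths, together with the cubic lower tail for the length of a geodesic. By (\ref{tail}), this is not the true order. We know of no earlier lower bound with explicit dependence on $k$.

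Two further ideas are borrowed. The link between disjoint geodesics and nearly touching Airy lines is due to Hammond \cite{Ham}. Our lower bound starts from the representation of the Airy sheet that Dauvergne and Syed \cite{DS} found and used for fixed $k$. The work here lies in losing only a factor $e^{O(k^2)}$ in each direction, since a loss of a power of $k$ for each pair of lines would already change the constant in (\ref{tail}).

We do not identify the term of order $k^2$ in (\ref{tail}), and we do not treat boxes much wider than $k^{1/3}$. It would also be useful to have (\ref{main}) in a prelimiting model, with $k$ allowed to grow with the size of the system.

\section{Proof of the main result}\label{s2}

Fix $k\ge2$ and $0<\eps\le k^{1/3}$, and set
\[
T=k^{1/3},\qquad H=k^{2/3},\qquad \rho=(\eps/T)^{1/2},\qquad m=k^2-1 .
\]
Thus $kT=H^2$ and $kH^2/T=kTH=kT^3=k^2$, and (\ref{main}) says that $P[M(\eps)\ge k]=e^{O(k^2)}\rho^m$. The constants $c,C$, and those implicit in $O(\cdot)$, are absolute and may vary between occurrences. Brownian motions and bridges have variance $2$ per unit time unless called standard. We use three known results.

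\medskip\noindent
\textbf{(A)} \cite{PS,CH} Let $A_1>A_2>\cdots$ be the parabolic Airy line ensemble. The process $X_i(t)=A_i(t)+t^2$ is stationary, and $\sup_tA_1(t)<\infty$ almost surely. The points $a_i=A_i(0)$ form the determinantal process with kernel $K_{\Ai}(x,y)=\int_0^\infty\Ai(x+u)\Ai(y+u)\,du$. The ensemble has the Gibbs property: given everything else, the top $k$ lines on an interval are independent Brownian bridges conditioned to avoid each other and $A_{k+1}$.

\medskip\noindent
\textbf{(B)} \cite{DZ} For nondecreasing $x,y\in\R^r$, let $S(x,y)$ be the maximal total length of $r$ paths from $(x_i,0)$ to $(y_i,1)$ that are disjoint on $(0,1)$. For $r=1$ this is $\mathcal L(x,0;y,1)$. The law of $S$ is invariant under common translations and under exchange of $x$ and $y$. If $x\le x'$ and $y\le y'$ coordinatewise, then
\begin{equation}\label{quad}
S(x,y)+S(x',y')\ge S(x,y')+S(x',y).
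\end{equation}
Write $t^r=(t,\dots,t)\in\R^r$. The relations $\sum_{i\le r}A_i(t)=S(0^r,t^r)$ define a parabolic Airy line ensemble. For $b\le y_1$, the difference $S(0^r,y)-S(0^r,b^r)$ is the last passage value of $r$ disjoint paths across $A_1,\dots,A_r$, from time $b$ to the times $y_i$. In particular it is a sum of increments of these lines over subintervals of $[b,y_r]$, with at most $r$ non-overlapping intervals for each line.

\medskip\noindent
\textbf{(C)} \cite[Theorem 1.1]{DS} For ordered continuous functions $f_1>f_2>\cdots$ and $x,y\ge0$, put $g_l=f_l-f_{l+1}$ and
\[
\chi_j^\pm(y)=\min_{0\le t_{j-1}\le\dots\le t_1\le y}\ \sum_{l<j}g_l(\pm t_l),\qquad
V_j(x,y)=-f_j(0)-\chi_j^-(x)-\chi_j^+(y).
\]
There is a coupling of $S$ with a parabolic Airy line ensemble $A$, different from that in (B), in which
\begin{equation}\label{dtm}
S(x,y)=A_1(-x)+A_1(y)+\max_{j\ge1}V_j(x,y)\qquad\text{for all real $x,y\ge0$,}
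\end{equation}
where $V_j$ is computed from $f=A$. (In \cite{DS} this is written in terms of last passage values from $(0,j)$ to $(y,1)$, which equal $A_1(y)-A_j(0)-\chi_j^+(y)$.)

\medskip
We also need four lemmas. For $x,y\in\R^k$ with strictly decreasing coordinates, let
\[
p_t(u,v)=(4\pi t)^{-1/2}e^{-(u-v)^2/4t},\qquad G_t(x,y)=\det[p_t(x_i,y_j)],\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).
\]
By the Karlin--McGregor formula \cite{KM}, $G_t$ is the transition density of $k$ Brownian motions killed when two of them meet. The first lemma is Lemma 1 of \cite{MRTZ}.

\begin{Lemma}\label{l1}
With $c_k^{-1}=\prod_{i=1}^{k-1}i!$,
\[
c_k\prod_{i}p_t(x_i,y_{k+1-i})\le\frac{(2t)^{k(k-1)/2}\,G_t(x,y)}{\Delta(x)\Delta(y)}\le c_k\prod_ip_t(x_i,y_i).
\]
\end{Lemma}

Indeed, the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} writes $\det[e^{x_iy_j}]$ as $c_k\Delta(x)\Delta(y)$ times the Haar average of $\exp\sum_{i,j}|U_{ij}|^2x_iy_j$ over unitary matrices $U$. Since $(|U_{ij}|^2)$ is doubly stochastic, the exponent lies between $\sum x_iy_{k+1-i}$ and $\sum x_iy_i$. (In \cite{MRTZ} the product of factorials is printed with upper limit $k$. This makes no difference below.)

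We have $c_k=k^{-k^2/2}e^{O(k^2)}$. Hence, if $T\le t\le4T$ and all $|x_i-y_j|=O(H)$, then
\begin{equation}\label{KM}
G_t(x,y)=e^{O(k^2)}H^{-k^2}\Delta(x)\Delta(y).
\end{equation}
The upper bound in (\ref{KM}) needs no restriction on $x$ and $y$.

The second lemma, proved in section \ref{s3}, describes a configuration of $k$ lines that forces geodesics apart. Put
\[
\sigma=\Big(\frac{\eps}{2k-2}\Big)^{1/2},\qquad z_w=\frac{w\eps}{k-1}\quad(0\le w\le k-1),
\]
so that $\rho H/\sqrt2\le k\sigma\le H$.

\begin{Lemma}\label{l2}
Suppose that $|\lambda_l-\lambda_1+10(l-1)\sigma|\le\sigma/10$ for $l\le k$. Let $f$ be a two-sided Brownian motion in $\R^k$ with $f(0)=\lambda$. With probability at least $e^{-Ck^2}$ the following hold.
\begin{enumerate}
\item[(a)] On $[-\eps,\eps]$ we have $f_1>\dots>f_k$ and $|f_l-\lambda_1|\le10H$ for all $l$.
\item[(b)] $g_l(\pm\eps)\ge9\sigma$ for all $l<k$.
\item[(c)] The function $\Gamma=\max_{j\le k}V_j$ satisfies, for $0\le w\le k-2$,
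\[
\Gamma(z_w,z_w)+\Gamma(z_{w+1},z_{w+1})>\Gamma(z_w,z_{w+1})+\Gamma(z_{w+1},z_w).
\]
\end{enumerate}
\end{Lemma}

The third lemma, proved in section \ref{s4}, bounds the probability that the top $k$ Airy points form a cluster. Define
\[
D(\lambda)=\sum_{i\le k/2}(\lambda_i-\lambda_{k+1-i}).
\]

\begin{Lemma}\label{l3}
For all $s>0$, $\ P[D(a_1,\dots,a_k)\le s]\le\big(Cs/(kH)\big)^m$.
\end{Lemma}

The last lemma, proved in section \ref{s5}, controls the oscillation of the lines even when they are clustered. For $f:[0,\eps]\to\R^k$ let
\[
\|f\|=\sum_{l=1}^k\ \sup\sum_{i=1}^k|f_l(t_i)-f_l(s_i)|,
\]
where each supremum is over $0\le s_1\le t_1\le\dots\le s_k\le t_k\le\eps$. This is a seminorm, and it is unchanged by time reversal.

\begin{Lemma}\label{l4}
The process $X=(X_1,\dots,X_k)$ on $[0,\eps]$ can be coupled with two Brownian motions $B,B'$ in $\R^k$ so that $B$ is independent of $X(0)$, $B'$ is independent of $X(\eps)$, and $\|X\|\le\max(\|B\|,\|B'\|)$. Moreover $(E\|B\|^p)^{1/p}\le Ck^{3/2}\eps^{1/2}$ for $1\le p\le2k^2$.
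\end{Lemma}

Finally we use two a priori estimates, proved in the appendices. There is an absolute constant $C_0$ such that
\begin{equation}\label{low}
P[a_{k+1}\le-R]\le e^{-cR^3}\qquad\text{for $R\ge C_0H$.}
\end{equation}
There is also an absolute constant $C_1$ such that $k$ non-intersecting Brownian bridges of duration at most $2T$, with all endpoints at height at least $h$, satisfy
\begin{equation}\label{bridge}
P[\text{all the bridges stay above $h-C_1H$}]\ge\tfrac12 .
\end{equation}

\paragraph{The lower bound.}
Work in the coupling (C). We lift the top $k$ lines away from the rest, and then ask them to follow the configuration of Lemma \ref{l2}.

The possible gain from the deeper lines is
\[
Z=\sup\Big\{A_{k+1}(0)-A_j(0)-\sum_{k<l<j}\big(g_l(-s_l)+g_l(t_l)\big)\Big\},
\]
where the supremum is over $j>k$ and over $0\le s_{j-1}\le\dots\le s_{k+1}\le\eps$ and $0\le t_{j-1}\le\dots\le t_{k+1}\le\eps$. It depends only on $A_{k+1},A_{k+2},\dots$. Splitting the sums that define $V_j$ at $l=k$ gives
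\begin{equation}\label{deep}
V_j(x,y)\le V_k(x,y)+g_k(0)-2\min_{[-\eps,\eps]}g_k+Z\qquad\text{for $j>k$ and $x,y\in[0,\eps]$.}
\end{equation}
On the other hand, take $x=y=\eps$ in (\ref{dtm}), and choose the times for the gaps $g_1,\dots,g_k$ to be $\pm\eps$. This gives
\begin{equation}\label{Z}
Z\le S(\eps,\eps)+A_{k+1}(0)-A_{k+1}(-\eps)-A_{k+1}(\eps).
\end{equation}

By (A), (\ref{low}) and the translation invariance of $S$, there is an absolute constant $K\ge11$ such that, with probability at least $1/2$,
\[
\sup A_1\le KH,\qquad S(\eps,\eps)\le KH,\qquad A_{k+1}(t)\ge-KH\ \text{ for $t\in\{0,\pm\eps,\pm2T,\pm3T\}$.}
\]
By (\ref{Z}), this event is contained in $\Omega_0\cap\Omega_1\cap E$, where
\begin{gather*}
\Omega_0=\{\sup A_{k+1}\le KH,\ A_{k+1}(0)\ge-KH,\ Z\le4KH\},\\
\Omega_1=\{|A_i(\pm3T)|\le KH\text{ for }i\le k\},\qquad E=\{|A_i(\pm2T)|\le KH\text{ for }i\le k\}.
\end{gather*}
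Put $L=11K+C_1$ and $E'=\{|A_i(\pm2T)-LH|\le KH\text{ for }i\le k\}$.

Apply the Gibbs property on $[-3T,3T]$. The events $\Omega_0$ and $\Omega_1$ are determined by the conditioning. Let $\varphi$ equal $LH$ on $[-2T,2T]$, vanish at $\pm3T$, and be linear in between. Adding $\varphi$ to each of the top $k$ lines preserves the avoidance constraints and maps $E$ into $E'$. For independent bridges $f_i$, the Cameron--Martin factor of this shift is
\[
\exp\Big(-\frac12\sum_{i\le k}\int\varphi'\,df_i-\frac k4\int(\varphi')^2\Big).
\]
On $\Omega_1\cap E$ it is at least $\exp(-CkH^2/T)=e^{-Ck^2}$. Therefore
\begin{equation}\label{lift}
P[\Omega_0\cap E']\ge e^{-Ck^2}P[\Omega_0\cap\Omega_1\cap E]\ge e^{-Ck^2}.
\end{equation}

Now apply the Gibbs property on $[-2T,2T]$, on the event $\Omega_0\cap E'$. Let $u,v$ be the positions of the top $k$ lines at times $-2T$ and $2T$. Let $Q$ be the law of non-intersecting bridges $f$ from $u$ to $v$, with no lower boundary. Since $A_{k+1}\le KH$, the conditional probability of an event $F$ for the top $k$ lines is at least $Q[F\cap\{\min f_k>KH\}]$.

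Let $W_\lambda$ be the law of a two-sided Brownian motion on $[-\eps,\eps]$ with value $\lambda$ at time $0$. Under $Q$, the restriction of $f$ to $[-\eps,\eps]$ has density
\begin{equation}\label{dens}
\mathbf 1\{f_1>\dots>f_k\}\ \frac{G_{2T-\eps}(u,f(-\eps))\,G_{2T-\eps}(f(\eps),v)}{G_{4T}(u,v)}
\end{equation}
with respect to $\int W_\lambda\,d\lambda$. Let $F$ be the event that $\lambda=f(0)$ satisfies the hypothesis of Lemma \ref{l2}, that $LH\le\lambda_1\le(L+1)H$, and that (a), (b) and (c) hold. The set of such $\lambda$ has volume $H(\sigma/5)^{k-1}$.

On $F$, the points $u_i$, $v_i$ and the values of $f$ on $[-\eps,\eps]$ all lie within $KH$ of $LH$, so (\ref{KM}) applies. The factors $\Delta(u)$ and $\Delta(v)$ cancel in (\ref{dens}). By (b),
\[
\Delta(f(\pm\eps))\ge(9\sigma)^{k(k-1)/2}\prod_{i<j}(j-i)=(9\sigma)^{k(k-1)/2}c_k^{-1}.
\]
So the density (\ref{dens}) is at least $e^{-Ck^2}H^{-k^2}(k\sigma)^{k(k-1)}$ on $F$. Given the middle piece, the two outer pieces are independent systems of non-intersecting bridges. By (\ref{bridge}), both stay above $KH$ with probability at least $1/4$. Lemma \ref{l2} and (\ref{lift}) now give
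\[
P[\Omega_0\cap E'\cap F]\ \ge\ e^{-Ck^2}H^{-k^2}(k\sigma)^{k(k-1)}\,H\sigma^{k-1}\ \ge\ e^{-Ck^2}\Big(\frac{k\sigma}H\Big)^m\ \ge\ (c\rho)^m .
\]

It remains to check that $M(\eps)\ge k$ on this event. We have $g_k(0)\le(L+2K)H$, and $g_k\ge(L-2K)H$ on $[-\eps,\eps]$. So (\ref{deep}) gives $V_j\le V_k+(10K-L)H<V_k$ for $j>k$, and the maximum in (\ref{dtm}) equals $\Gamma$. Then (c) gives
\begin{equation}\label{strict}
S(z_w,z_w)+S(z_{w+1},z_{w+1})>S(z_w,z_{w+1})+S(z_{w+1},z_w),\qquad 0\le w\le k-2 .
\end{equation}
As in \cite{BGH}, this forces disjointness. Let $\pi_w$ be a geodesic from $(z_w,0)$ to $(z_w,1)$. If $\pi_w$ and $\pi_{w+1}$ met, exchanging their remaining parts at a meeting point would contradict (\ref{strict}). Hence $\pi_0<\dots<\pi_{k-1}$ on $[0,1]$, which proves the lower bound in (\ref{main}).

\paragraph{The upper bound.}
Define three systems of $k$ lines on $[0,\eps]$ by requiring, for $r\le k$,
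\[
\sum_{i\le r}A^1_i(t)=S(0^r,t^r),\qquad\sum_{i\le r}A^2_i(t)=S(\eps^r,t^r),\qquad\sum_{i\le r}A^3_i(t)=S(t^r,0^r).
\]
By (A) and (B), each has the law of $X$ minus a parabola, which is $t^2$ or $(t-\eps)^2$. Note that $A^1(0)=A^3(0)$ and $A^2(0)=A^3(\eps)$. Also $\Lambda_r=S(0^r,0^r)$ and $D_0=D(A^1(0))$. Put $\Phi=\max_q\|A^q\|$.

Let $r\le k$ and let $x,y\in[0,\eps]^r$ be nondecreasing. Two applications of (\ref{quad}) give
\[
S(x,0^r)+S(0^r,y)-S(0^r,0^r)\ \le\ S(x,y)\ \le\ S(x,0^r)+S(\eps^r,y)-S(\eps^r,0^r).
\]
By the last part of (B), each of $S(x,0^r)-\Lambda_r$, $S(0^r,y)-\Lambda_r$ and $S(\eps^r,y)-S(\eps^r,0^r)$ is at most $\Phi$ in absolute value. Hence
\begin{equation}\label{osc}
|S(x,y)-\Lambda_r|\le2\Phi .
\end{equation}

Suppose that there are $k$ disjoint geodesics, from $(x_i,0)$ to $(y_i,1)$. For any subfamily, the value of $S$ at its endpoints is the sum of its lengths, because no path is longer than a geodesic with the same endpoints. Apply (\ref{osc}) to the whole family, to its first $\lfloor k/2\rfloor$ members, and to the remaining members. This gives
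\[
D_0=\Lambda_{\lfloor k/2\rfloor}+\Lambda_{\lceil k/2\rceil}-\Lambda_k\le6\Phi .
\]
For any $f$ we have $|D(f(\eps))-D(f(0))|\le\|f\|$. Hence $D(A^q(0))\le7\Phi$ for all three values of $q$. For the $q$ that attains the maximum in $\Phi$, we therefore have
\[
D(A^q(0))\le7\|A^q\|\qquad\text{and}\qquad D_0\le6\|A^q\|.
\]

Fix $q$, and apply Lemma \ref{l4} to the corresponding process $X$. Subtracting the parabola does not change $D$, and it changes the seminorm by at most $k\eps^2$. So $\|A^q\|\le\max(Y,Y')$, where $Y=\|B\|+k\eps^2$ and $Y'=\|B'\|+k\eps^2$. On the event $D(A^q(0))\le7\|A^q\|$ there are two cases. If $Y\ge Y'$, then $D(X(0))\le7Y$. If $Y'>Y$, then $D(X(\eps))\le8Y'$. In each case the two sides of the inequality are independent. Summing over $q$ and the two cases, and using Lemma \ref{l3}, we obtain for every $s\ge0$
\begin{equation}\label{up}
P[M(\eps)\ge k,\ D_0\ge s]\le6\,E\Big[\Big(\frac{CY}{kH}\Big)^m\,\mathbf 1\{6Y\ge s\}\Big].
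\end{equation}
Since $\eps\le T$, we have $k\eps^2\le k^{3/2}\eps^{1/2}=kH\rho$. So Lemma \ref{l4} gives $(EY^p)^{1/p}\le CkH\rho$ for $p\le2m$. Taking $s=0$ in (\ref{up}) proves the upper bound in (\ref{main}).

For (\ref{cond}), take $s=\kappa kH\rho$ and bound the indicator in (\ref{up}) by $(6Y/s)^m$. The result is at most $(C\rho/\kappa)^m$. Lemma \ref{l3} gives the same bound for $P[D_0\le kH\rho/\kappa]$. Dividing by the lower bound $(c\rho)^m$ proves (\ref{cond}).

\section{Proof of Lemma \ref{l2}, the configuration of lines}\label{s3}

By Brownian scaling and translation we may take $\sigma=1$ and $\lambda_1=-10$. The time interval becomes $[-N,N]$ with $N=2k-2$, and $z_w=2w$. Put $\eta=1/10$. We define an event for $f$ on $[0,N]$, and impose the same event on the independent process $f(-\,\cdot)$.

Each line will stay near its resting position $-10l$, except that adjacent lines approach each other in a chequerboard pattern. Step $n$ is the interval $[n-1,n]$ for $1\le n\le N$, and step $0$ is $\{0\}$. For $1\le l\le k-1$, let $\gamma(l,n)$ be the minimum of $g_l$ over step $n$. Call such a pair $(l,n)$ a \emph{gate} if $n\ge l$ and $n+l$ is even, and say that it belongs to \emph{wave} $w=(n+l)/2$. The accumulated error along wave $w$ is
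\[
e(l,w)=\sum_{i=l}^{\min(w,k-1)}\big(\gamma(i,2w-i)-2\big).
\]
An empty sum is zero, and otherwise $e(l,w)$ is determined at time $2w-l$. Our event is that, for $0\le n\le N$:
\begin{enumerate}
\item[(i)] $|f_l(n)+10l|\le\eta$ for all $l$;
\item[(ii)] $|e(l,w)|\le\eta$ whenever $(l,n)$ is a gate of wave $w$;
\item[(iii)] during step $n$, we have $f_l\ge-10l-\frac12$ unless $(l,n)$ is a gate, and $f_l\le-10l+\frac12$ unless $(l-1,n)$ is a gate.
\end{enumerate}

These conditions hold for $n=0$. Suppose that they hold up to step $n-1$. We give each line a piecewise linear target path for step $n$, starting at its current position and ending at its resting position. By parity, the gates of step $n$ involve disjoint pairs of lines. For a gate $(l,n)$ of wave $w$, put $d=2-e(l+1,w)$, which is already known and lies in $[2-\eta,2+\eta]$. The targets for $f_l$ and $f_{l+1}$ are linear on each half of the step, and pass through $-10l-5\pm d/2$ at its midpoint. All other targets are straight.

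If every line stays within $\eta/2$ of its target, then (i) and (iii) hold at step $n$. Also $|\gamma(l,n)-d|\le\eta$ at each gate, which is (ii). The targets have slope at most $10$ in absolute value. So each line succeeds, independently, with probability at least some absolute constant $p>0$. The two-sided event thus has probability at least $p^{2kN}\ge e^{-Ck^2}$.

On this event,
\begin{equation}\label{gam}
\gamma(l,n)=2+e(l,w)-e(l+1,w)\ \text{ at a gate of wave $w$},\qquad\gamma(l,n)\ge9\ \text{ otherwise.}
\end{equation}
So the lines are strictly ordered. They lie between $-10k-\frac12$ and $-10+\frac12$, which gives (a) because $k\sigma\le H$. Part (b) follows from (i).

For (c) we estimate $\chi_j=\chi_j^\pm$. Choosing $t_l$ to be a minimizing time in the gate $(l,2w-l)$, for $l\le w$, gives
\begin{equation}\label{chiup}
\chi_{w+1}(2w)\le2w+\eta,\qquad0\le w\le k-1 .
\end{equation}
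We claim that, for all $1\le j\le k$, $0\le w\le k-1$ and $\alpha\in[2\eta,6]$,
\begin{equation}\label{chilow}
\chi_j(2w)\ge2(j-1)+\alpha(j-1-w)-\eta .
\end{equation}
This is clear for $j=1$. For $j\ge2$ we use a potential. For $1\le l\le k$ and $0\le n\le N$, put
\[
\omega(l,n)=\max\big(\lfloor(n+l)/2\rfloor,\,l-1\big),\qquad\psi(l,n)=-2l-\alpha\,\omega(l,n)+e(l,\omega(l,n)).
\]
The error term is either an empty sum or is controlled by (ii), so its absolute value is at most $\eta$. Since $\alpha\ge2\eta$, the function $\psi(l,n)$ is nonincreasing in $n$. Moreover
\[
\gamma(l,n)\ge\psi(l,n)-\psi(l+1,n).
\]
At a gate of wave $w$, both values of $\omega$ equal $w$, and there is equality by (\ref{gam}). Elsewhere the right side is at most $2+\alpha+2\eta<9$.

Given $0\le t_{j-1}\le\dots\le t_1\le2w$, put $n_l=\lceil t_l\rceil$. Summing the last inequality and using monotonicity in $n$,
\[
\sum_{l<j}g_l(t_l)\ \ge\ \sum_{l<j}\big(\psi(l,n_l)-\psi(l+1,n_l)\big)\ \ge\ \psi(1,2w)-\psi(j,0).
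\]
Here $\psi(1,2w)\ge-2-\alpha w-\eta$ and $\psi(j,0)=-2j-\alpha(j-1)$. This proves (\ref{chilow}).

Now $|f_j(0)+10j|\le\eta$. Taking $j=w+1$ and using (\ref{chiup}) on both sides gives
\[
\Gamma(2w,2w)\ge6w+10-3\eta .
\]
To bound $V_j(2w,2w+2)$, use (\ref{chilow}) with $\alpha=6-2\eta$ at the point $2w$, and with $\alpha=2\eta$ at the point $2w+2$. The terms involving $j$ cancel, and we obtain
\[
\Gamma(2w,2w+2)\le6w+10+5\eta .
\]
The same bound holds for $\Gamma(2w+2,2w)$. So the left side of (c) exceeds the right side by at least $6-16\eta>0$.

\section{Proof of Lemma \ref{l3}, the cluster bound}\label{s4}

Let $q(\lambda)$, for $\lambda_1>\dots>\lambda_k$, be the density of $(a_1,\dots,a_k)$. It equals the correlation function $\det[K_{\Ai}(\lambda_i,\lambda_j)]$ times the probability, under the reduced Palm measure at $\lambda$, that $J=(\lambda_k,\infty)$ contains no point. We bound the two factors separately.

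The identity \cite{Ok}
\[
\int_{\R}e^{Tu}\Ai(x+u)\Ai(y+u)\,du=e^{T^3/12-T(x+y)/2}\,p_T(x,y)
\]
compares the first factor with a Karlin--McGregor determinant. Since $e^{Tu}\ge\mathbf 1\{u>0\}$, this kernel minus $K_{\Ai}$ is positive semidefinite. The determinant is monotone on positive semidefinite matrices. So (\ref{KM}) gives
\begin{equation}\label{corr}
\det[K_{\Ai}(\lambda_i,\lambda_j)]\le e^{kT^3/12-T\sum\lambda_i}\,G_T(\lambda,\lambda)\le e^{Ck^2-T\sum\lambda_i}H^{-k^2}\Delta(\lambda)^2 .
\end{equation}

The reduced Palm measure is determinantal, and its kernel is $K_{\Ai}$ minus a positive semidefinite kernel of rank at most $k$ \cite{ST}. Let $\mu_1\ge\mu_2\ge\cdots$ and $\mu'_1\ge\mu'_2\ge\cdots$ be the eigenvalues on $L^2(J)$ of $K_{\Ai}$ and of the Palm kernel. Weyl's inequality gives $\mu'_i\ge\mu_{i+k}$. The number of points of a determinantal process in $J$ is a sum of independent Bernoulli variables whose means are these eigenvalues \cite{HKPV}. Hence the second factor is
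\begin{equation}\label{palm}
\prod_{i\ge1}(1-\mu'_i)\le\prod_{i>k}(1-\mu_i)\le P[\text{at most $k$ of the $a_i$ lie in $J$}]=P[a_{k+1}\le\lambda_k].
\end{equation}

Write the mean of the $\lambda_i$ as $Hu$. Then $T\sum\lambda_i=k^2u$ and $\lambda_k\le Hu$. For $u\le-C_0$, the estimate (\ref{low}) bounds (\ref{palm}) by $e^{-ck^2|u|^3}$. For $u>-C_0$ we bound it by $1$. In both cases, combining with (\ref{corr}),
\[
q(\lambda)\le e^{Ck^2-|u|}H^{-k^2}\Delta(\lambda)^2 .
\]

If $b$ is a median of the $\lambda_i$, then $D(\lambda)=\sum_i|\lambda_i-b|$. So $D(\lambda)\le s$ implies $\sum_{i<j}(\lambda_i-\lambda_j)\le(k-1)s$, and the arithmetic--geometric mean inequality gives $\Delta(\lambda)^2\le(2s/k)^{k(k-1)}$. It also implies that each gap $\lambda_i-\lambda_{i+1}$ is at most $s$. Change variables to the mean and the $k-1$ gaps, which has Jacobian $1$. Then
\[
P[D(a_1,\dots,a_k)\le s]\le e^{Ck^2}H^{-k^2}\Big(\frac{2s}k\Big)^{k(k-1)}s^{k-1}\cdot2H\le\Big(\frac{Cs}{kH}\Big)^m .
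\]

\section{Proof of Lemma \ref{l4}, the oscillation bound}\label{s5}

We use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. (A different comparison of Airy lines with Brownian motions, based on log-concavity, is given in \cite{Wu}. The independence in Lemma \ref{l4} is what we need here.)

Let $\xi_1>\dots>\xi_n$ be the stationary Dyson Brownian motion
\[
d\xi_i=d\beta_i+\Big(\sum_{j\ne i}\frac2{\xi_i-\xi_j}-\xi_i\Big)dt,
\]
where the $\beta_i$ are independent Brownian motions. It is reversible with respect to the density proportional to $\Delta(\xi)^2e^{-|\xi|^2/2}$. It can be written as $e^{-t}W(e^{2t})$, where $W$ consists of $n$ non-intersecting standard Brownian motions started at $0$. By \cite{CH} and this change of variables, the top $k$ coordinates of
\[
X^n_i(t)=n^{1/6}\big(\xi_i(n^{-1/3}t)-2\sqrt n\big)
\]
converge in law to $X$, uniformly on $[0,\eps]$.

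The process $X^n$ solves an equation $dX^n=dB^n+b_n(X^n)\,dt$, where $B^n$ is a Brownian motion started at $0$ and independent of $X^n(0)$. By reversibility, $X^n(\eps-\cdot)$ solves the same equation, driven by a Brownian motion $B'^n$ that is independent of $X^n(\eps)$. Thus
\begin{align*}
X^n(t)-X^n(0)&=B^n(t)+\int_0^tb_n(X^n(s))\,ds,\\
X^n(0)-X^n(t)&=B'^n(\eps)-B'^n(\eps-t)+\int_0^tb_n(X^n(s))\,ds .
\end{align*}
Subtraction removes the drift. The first $k$ coordinates of $(X^n,B^n,B'^n)$ are jointly tight. Any subsequential limit retains the two independence properties and satisfies
\[
2\big(X(t)-X(0)\big)=B(t)+B'(\eps-t)-B'(\eps).
\]
Hence $\|X\|\le\frac12(\|B\|+\|B'\|)$.

For the moments, take $\eps=1$ by scaling. The contribution of one coordinate to $\|B\|$ is a supremum of integrals $\int\phi\,dB_l$, over step functions $\phi$ with $|\phi|\le1$ and at most $2k$ jumps. Expand $\phi$ in the Haar basis. Among the $2^j$ coefficients at level $j$, at most $n_j=\min(2^j,2k)$ are nonzero, and each is at most $2^{-j/2}$ in absolute value. Let $\zeta_{j,i}$ be the Gaussian integrals of the Haar functions against $dB_l$. By H\"older's inequality the supremum is at most
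\[
|B_l(1)|+\sum_{j\ge0}2^{-j/2}n_j^{3/4}\Big(\sum_i\zeta_{j,i}^4\Big)^{1/4}.
\]
Its mean is at most $C+C\sum_j2^{-j/4}n_j^{3/4}\le C\sqrt k$. So $E\|B\|\le Ck^{3/2}$.

Finally, $\|h\|\le\sum_l\int_0^1|h_l'|\le\sqrt k\,\big(\sum_l\int_0^1(h_l')^2\big)^{1/2}$ for absolutely continuous $h$. Gaussian concentration therefore gives $(E\|B\|^p)^{1/p}\le E\|B\|+C\sqrt{pk}$, which is at most $Ck^{3/2}$ for $p\le2k^2$.

\appendix

\section{A lower tail bound for the Airy points}

We prove (\ref{low}). By \cite{RRV}, the numbers $-a_1<-a_2<\cdots$ are distributed as the min--max values of the quadratic form
\[
\mathcal Q(\phi)=\int_0^\infty\big(\phi'(x)^2+x\phi(x)^2\big)\,dx+\sqrt2\int_0^\infty\phi(x)^2\,dw(x),\qquad\phi(0)=0,
\]
relative to the $L^2$ norm, where $w$ is a standard Brownian motion.

Put $\ell=2\pi R^{-1/2}$ and $n=\lfloor R^{3/2}/8\pi\rfloor$. If $C_0$ is large then $n\ge2k$. Choose $n$ non-overlapping intervals of length $\ell$ in $[0,R/4]$, and on each take the $L^2$-normalized half sine wave $\phi_i$. Then $\mathcal Q(\phi_i)\le R/2+N_i$, where the $N_i$ are independent centred Gaussians of variance $3/\ell$. In particular $P[N_i\ge R/2]\le\exp(-\pi R^{3/2}/12)$.

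The form is diagonal on the span of the $\phi_i$. So if $k+1$ of the $N_i$ are less than $R/2$, then $-a_{k+1}<R$. Thus $a_{k+1}\le-R$ requires at least $n-k\ge n/2$ of the $N_i$ to be at least $R/2$. This has probability at most $2^n\exp(-\pi nR^{3/2}/24)\le e^{-cR^3}$, once $C_0$ is large enough.

\section{A note on non-intersecting bridges}

We prove (\ref{bridge}). Non-intersecting bridges are stochastically monotone in their endpoints \cite{CH}. So we may lower both ends of the $i$th bridge to $h-i\delta$, and then let $\delta\downarrow0$. The limit is $h$ plus the eigenvalue process of a $k\times k$ Hermitian Brownian bridge $U(s)-(s/t)U(t)$, $0\le s\le t$, where $U$ is a Hermitian Brownian motion and $t\le2T$. The operator norm of $U(s)$ is a submartingale, and its second moment at time $t$ is at most $Ckt$. By Doob's inequality, the maximal operator norm of the bridge has mean at most $C(kT)^{1/2}=CH$. Markov's inequality then gives (\ref{bridge}).

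\end{document}
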